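\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=2.6cm,right=2.6cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bp}{\mathbf p}
\newcommand{\dd}{\mathrm d}
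\newcommand{\Ovir}{\hat{\mathcal O}_{\mathrm{vir}}}
\newcommand{\Ovirchi}{\hat{\mathcal O}_{\mathrm{vir},\chi}}
\newcommand{\OM}{\mathcal O(\vec{\mathcal M})}
\newcommand{\of}[1]{\langle #1\rangle}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\RHom}{RHom}

\title[Symplectic duality by gluing]{A gluing proof of symplectic duality for the constant term of the mirabolic Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The constant term of the mirabolic Eisenstein series for $GL_{n+1}$ over a function field is categorified by the cohomology of a stack of quasimaps. Outside an exceptional range of parameters, Chaban identified this cohomology with a local cohomology group attached to the resolved $A_n$-surface. We give a short proof. The cohomology of quasimaps is a fiber product of $n+1$ rank-one pieces, and this fiber product is the \v Cech description of the local cohomology. The resulting isomorphism is explicit, and it holds in the exceptional range as well.
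\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The constant term of the Eisenstein series}
Over a function field, Eisenstein series and their constant terms are traces of Frobenius on the cohomology of moduli stacks \cite{Laumon,BG}. Let $C$ be a smooth projective geometrically connected curve of genus $g$ over $\mathbb F_q$. Put $r=n+1$, and fix line bundles $\cM_1,\dots,\cM_r$ on $C$ of degrees $m_1,\dots,m_r$. For the mirabolic Eisenstein series of $GL_r$, the value of the Borel constant term at $\vec\cM$ comes from the quasimap stack $Q=QM\vec N_{\vec\cM}$. A point of $Q$ consists of a flag of vector bundles
\[
0=\cV^{(0)}\subset\dots\subset\cV^{(r)}=\cV
\quad\text{with isomorphisms}\quad \cV^{(k)}/\cV^{(k-1)}\cong\cM_k,
\]
a line bundle $\cL$, and a nonzero map $s\colon\cL\to\cV$.

A rank-one local system $\chi_0$ on $C$ determines a local system $\chi$ on $Q$. Modifications of $\cL$ at a point of $C$, together with tautological classes, generate an algebra $\cA_\chi$ of operators on the centered cohomology $\hat H^*_c(Q,\chi)$; see \cite{MN,JL} for similar operators on Quot schemes. Kazhdan and Okounkov \cite{KO} in rank two, and Chaban \cite{Ch} in every rank, described this module through the minimal resolution $X^\vee$ of the Coulomb branch $\{xy=\eta^r\}$.

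\subsection{Main results}
The surface $X^\vee$ contains the Lagrangian $L=\{y=0\}$, and it carries a spin bundle $\Ovir$ and a line bundle $\OM$. These objects and the operators on them are those of \cite{Ch}; all definitions are recalled below.

\begin{theorem}[Trivial character]\label{thm:triv}
If $\chi_0^r=1$, there is an isomorphism of $\cA_\chi$-modules
\[
\hat H^*_c(Q,\chi)\cong H^*_L\bigl(X^\vee,\Ovir\otimes\OM\bigr),
\]
equivariant for the two-dimensional torus of gradings. For $\chi_0=1$ it commutes with Frobenius.
\end{theorem}

If $\chi_0^r\neq1$, the geometric fundamental group $\pi_1^g$ of $C$ acts nontrivially on $X^\vee$, and its fixed locus carries a spin bundle $\Ovirchi$.

\begin{theorem}[Nontrivial character]\label{thm:nontriv}
If $\chi_0^r\ne1$, then for every $\vec\cM$ there is a torus-equivariant isomorphism of $\cA_\chi$-modules
\[
\hat H^*_c(Q,\chi)\cong H^*_L\bigl((X^\vee)^{\pi_1^g},\Ovirchi\otimes\OM\bigr).
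\]
\end{theorem}

Together these statements contain Theorems 1 and 2 of \cite{Ch}. The latter excludes certain tuples in which two of the $\cM_k$ are isomorphic, and \cite{Ch} asserts that the isomorphism fails for them. For $n=1$ this is the genus two case, also treated as an exception in \cite[\S6.5]{KO}. Theorem~\ref{thm:nontriv} shows that the isomorphism does not fail. Remark~\ref{rem:exception} locates the discrepancy with \cite{Ch} in the smallest example.

The proofs in \cite{KO,Ch} compute relations in $\cA_\chi$, filter both sides, match the graded pieces, and then study the extensions. We use the same stratification of $Q$, but keep the way in which each stratum is attached to the lower ones. On the closed substack where $s$ lands in $\cV^{(k)}$, we record the induced map $\cL\to\cM_k$, \emph{allowing it to be zero}. Let $S^{(k)}$ be the stack of all such maps and $\cP$ the Picard stack. Integration along the fibers gives an exact sequence
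\begin{equation}\label{eq:intro}
0\to H^*_c(Q,\chi)\to\bigoplus_{k=1}^rH^*_c(S^{(k)},\chi)\to\bigoplus_{k=1}^rH^*_c(\cP,\chi).
\end{equation}
For $\chi_0^r=1$, the last arrow expresses the gluing conditions for the $r$ standard charts of $X^\vee$. For $\chi_0^r\ne1$, the last term vanishes. No extension problem arises in either case, and we need neither the relations in $\cA_\chi$, nor purity, nor torus localization.

We take only definitions from \cite{KO,Ch}. Apart from standard facts on \'etale cohomology, the argument uses the Gysin maps of \cite{Khan}, which already enter the definition of $\cA_\chi$ in \cite{Ch}. The rank-one computation rests on the classical description of symmetric powers over the Jacobian \cite{Mac,ACGH}. Lemma~\ref{lem:excess} is a variant of the excess intersection formulas of \cite[\S5.4]{Ch}. Our description of a chart by two lattices that differ by an Euler class parallels Teleman's construction of Coulomb branches \cite{Tel}.

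\subsection{Organization}
Section~\ref{sec:Q} treats the rank-one stacks and proves \eqref{eq:intro}. Section~\ref{sec:corr} follows the modification operators through this sequence. Section~\ref{sec:X} describes the dual side in coordinates. Section~\ref{sec:comp} deduces the two theorems.

\section{The stack of quasimaps}\label{sec:Q}

In this section we express the cohomology of $Q$ through stacks of maps between line bundles.

\subsection{Notation and conventions}
Cohomology is taken over $\overline{\mathbb F}_q$ with $\Ql$-coefficients. A monomial $q^{i/2}a^j$ stands for a line in cohomological degree $i$, on which Frobenius acts by $q^{i/2}$ and a one-dimensional torus $A^\vee$ acts by $a^j$. The word \emph{weight} refers to the degree and the two actions together. The torus in the theorems records the degree and the $A^\vee$-action. Koszul signs are computed before twisting by such lines.

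As in \cite{Ch}, fix $p\in C(\mathbb F_q)$, with class $\bp\in H^2(C)$. Choose a symplectic basis $\gamma_i,\gamma_i^\vee$ $(1\le i\le g)$ of $H^1(C)$, so that $\gamma_i\gamma_i^\vee=\bp$, and let $H_A$ be the span of the $\gamma_i$. For statements about Frobenius, which is a semisimple similitude of $H^1(C)$, we take a basis of eigenvectors.

Let $\cP_d\cong J\times B\mathbb G_m$ be the stack of line bundles $\cL$ of degree $-d$, where $J$ is the Jacobian, and let $\cP=\bigsqcup_d\cP_d$. For any stack over $\cP$, a subscript $d$ denotes the part over $\cP_d$. The K\"unneth decomposition
\[
c_1(\cL^{-1})=d\,\bp+\eta+\sum_i(\gamma_i^\vee\theta_i-\gamma_i\theta_i^\vee)\in H^2(C\times\cP_d)
\]
defines the tautological classes $\eta,\theta_i,\theta_i^\vee$. They equal $\int_C\alpha\,c_1(\cL^{-1})$ for $\alpha=\bp,\gamma_i,\gamma_i^\vee$. (In \cite{Ch} the odd ones are again called $\gamma_i,\gamma_i^\vee$.) Put
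\[
\Lambda=H^*(\cP_d)=\Ql[\eta]\otimes\textstyle\bigwedge(\theta_i,\theta_i^\vee),\qquad K=\Lambda[\eta^{-1}],\qquad\Theta=\sum_i\theta_i\theta_i^\vee .
\]
Poincar\'e duality and the pairing $(u,u')\mapsto\int_J\operatorname{Res}_{\eta=0}uu'$ give a weight-preserving identification of $\Lambda$-modules
\begin{equation}\label{eq:HcP}
H^*_c(\cP_d)=K/\Lambda .
\end{equation}

We trivialize $\chi_0$ at $p$ and write $\psi=\chi_0^r$. Class field theory extends $\chi_0$ to a character sheaf on $\operatorname{Pic}(C)$. Its pullback under $\cL\mapsto\cM_1\otimes\dots\otimes\cM_r\otimes\cL^{-r}$, to $\cP$ or to any stack over $\cP$, is denoted by $\chi$. If $\psi=1$, then $\chi$ is geometrically constant and we omit it. Otherwise $\chi$ comes from a nontrivial rank-one local system on the abelian variety $J$. Such a local system has no cohomology, so
\begin{equation}\label{eq:vanish}
H^*_c(\cP,\chi)=0\qquad\text{if }\psi\ne1 .
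\end{equation}

\subsection{Gysin maps}
Let $\phi\colon Y\to Z$ be a quasi-smooth morphism of virtual dimension $\rho$ between derived Artin stacks of finite type. By \cite[\S3]{Khan} there is a natural transformation $R\phi_!\phi^*(\rho)[2\rho]\to\mathrm{id}$. For a local system $\mathcal G$ on $Z$ it induces an $H^*(Z)$-linear map
\[
\phi_!\colon H^*_c(Y,\phi^*\mathcal G)\to H^*_c(Z,\mathcal G)\otimes q^{\rho}.
\]
We suppress the factor $q^\rho$ until Section~\ref{sec:comp}. The following properties will be used.
\begin{itemize}
\item[(G1)] The transformation is compatible with composition and with derived base change \cite[Theorems 3.12 and 3.13]{Khan}.
\item[(G2)] For smooth $\phi$ it is the usual trace. In particular, it is invertible for a vector bundle stack.
\item[(G3)] If $Y$ is the derived zero locus of a section $\sigma$ of a vector bundle $E$ on $Z$, then $\phi_!$ is the product with the pulled-back Thom class $\sigma^*\mathrm{Th}(E)\in H^*_Y(Z)$. In particular, $\phi_!\phi^*$ is multiplication by the Euler class $\eu(E)$.
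\end{itemize}
Property (G3) is obtained by base change from the zero section of $E$.

\subsection{Stacks of sections}
For a vector bundle $\cW$ on $C\times B$, let $\mathbb S(\cW)$ be the total space of the complex $R\Gamma(C,\cW\otimes\cL^{-1})$ over $B\times\cP$. It parametrizes all maps $s\colon\cL\to\cW$, including zero. If the complex is written as $[E^0\to E^1]$, then $\mathbb S(\cW)$ is the derived zero locus of a section of $E^1$ on the total space of $E^0$. It is therefore quasi-smooth over $B\times\cP$. For a subbundle $\cW'\subset\cW$, the map $\mathbb S(\cW)\to\mathbb S(\cW/\cW')$ is quasi-smooth, and its derived fiber over the zero section is $\mathbb S(\cW')$.

Let $\mathcal B$ be the stack of flags $\cV^\bullet$. It is a tower of vector bundle stacks $\RHom(\cM_k,\cV^{(k-1)})[1]$, of total dimension $N=-\sum_{l<k}(m_l-m_k+1-g)$. Taking $B=\mathcal B$ and $B=\mathrm{pt}$ respectively, set
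\[
Q^{(k)}=\mathbb S(\cV^{(k)})\setminus\{s=0\},\qquad S^{(k)}=\mathbb S(\cM_k).
\]
Then $\varnothing=Q^{(0)}\subset\dots\subset Q^{(r)}=Q$ are closed substacks. We have maps
\[
\pi_k\colon Q^{(k)}\to S^{(k)},\qquad\tau\colon S^{(k)}\to\cP,\qquad z\colon\cP\to S^{(k)} .
\]
Here $\pi_k$ composes $s$ with $\cV^{(k)}\to\cM_k$ and forgets the flag, $\tau$ is the projection, and $z$ is the zero section. The first two maps are quasi-smooth. Define
\[
\Phi_k\colon H^*_c(Q,\chi)\to H^*_c(S^{(k)},\chi),\quad w\mapsto\pi_{k!}\bigl(w|_{Q^{(k)}}\bigr),\qquad t_k=\tau_!\Phi_k .
\]

In degree $d$, write $\delta_l=d+m_l+1-g$ for the Euler characteristic of $\cM_l\otimes\cL^{-1}$, and let $\delta=\delta_1+\dots+\delta_r$. The virtual dimension of $Q_d$ is $N+\delta+g-1$, and the \emph{centered cohomology} is
\begin{equation}\label{eq:center}
\hat H^*_c(Q,\chi)=\bigoplus_dH^*_c(Q_d,\chi)\otimes q^{-(N+\delta+g-1)/2}a^{-\delta}.
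\end{equation}

\subsection{The rank-one case}
Fix $k$ and $d$, and put $S=S^{(k)}_d$ and $j=d+m_k$. The complement $\mathring S$ of the zero section is $\Sym^jC$, which is empty for $j<0$. Its derived structure is trivial, because its dimension equals its virtual dimension.

We need Macdonald's theorem \cite{Mac} that $\Lambda\to H^*(\Sym^jC)$ is surjective. The reason is that the tautological classes pull back to the sums $\sum_{i=1}^j\mathrm{pr}_i^*\alpha$ on $C^j$. These sums generate the symmetric tensors in $H^*(C)^{\otimes j}$, by induction on the number of tensor factors different from $1$.

\begin{proposition}\label{pr:rankone}
Let $\varepsilon_{k,d}=\eta^{\delta_k}\exp(-\Theta/\eta)\in K^\times$.
\begin{itemize}
\item[(a)] For every $\chi$, the map $z^*\colon H^*_c(S,\chi)\to H^*_c(\cP_d,\chi)$ is surjective. Hence its kernel is $H^*(\mathring S,\chi)$.
\item[(b)] The map $(z^*,\tau_!)\colon H^*_c(S)\to K/\Lambda\oplus K/\Lambda$ is injective. Its image consists of the classes of the pairs $(u,u/\varepsilon_{k,d})$ with $u\in K$.
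\end{itemize}
\end{proposition}

\begin{proof}
For $\psi\neq1$, part (a) follows from \eqref{eq:vanish}, so assume that the coefficients are constant. Write $R\Gamma(C,\cM_k\otimes\cL^{-1})=[E^0\to E^1]$, where $E^i=\bar E^i\otimes\cL^{-1}|_p$ and $\bar E^i$ is a vector bundle on $J$. Each $\eu(E^i)$ is a power of $\eta$ plus a nilpotent, and so is a unit of $K$. Grothendieck--Riemann--Roch gives $\operatorname{ch}(\bar E^0-\bar E^1)=\delta_k-\Theta$. The total Chern class of this difference is thus $\exp(-\Theta)$, and
\begin{equation}\label{eq:euler}
\eu(E^0)/\eu(E^1)=\varepsilon_{k,d}.
\end{equation}

Let $i\colon S\to E^0$ be the inclusion and $\tau^0\colon E^0\to\cP_d$ the projection. In $E^0$, the substacks $\cP_d$ and $S$ are the zero loci of sections of $E^0$ and $E^1$. So (G3) gives
\[
z^*i^*w=\eu(E^0)\,\tau^0_!w,\qquad\tau_!i^*w=\eu(E^1)\,\tau^0_!w\qquad\text{for }w\in H^*_c(E^0).
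\]
By (G2), $\tau^0_!$ is a bijection onto $K/\Lambda$. Hence $z^*i^*$ is surjective, which proves (a). Moreover, the image of $(z^*,\tau_!)\circ i^*$ is the set described in (b).

The complement of the zero section in $E^0$ is the projective bundle $\mathbb P(\bar E^0)$. Its cohomology surjects onto $H^*(\mathring S)=\ker z^*$ by Macdonald's theorem. Since $z^*i^*$ is surjective, it follows that $i^*$ is surjective. This determines the image in (b). Finally, suppose that $w\in H^*(\mathring S)$ and $\tau_!w=0$. Then $\int_{\mathring S}uw=0$ for all $u\in\Lambda$, so $w=0$ by Macdonald's theorem and Poincar\'e duality.
\end{proof}

\subsection{Gluing}
We can now prove \eqref{eq:intro}.

\begin{proposition}\label{pr:glue}
For every $\chi$, the map $(\Phi_1,\dots,\Phi_r)$ is an isomorphism
\[
H^*_c(Q,\chi)\cong\Bigl\{(w_k)\in\bigoplus_{k=1}^rH^*_c(S^{(k)},\chi)\;:\;z^*w_1=0,\quad z^*w_k=\tau_!w_{k-1}\text{ for }k\ge2\Bigr\}.
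\]
\end{proposition}

\begin{proof}
The derived fiber of $\pi_k$ over the zero section is $Q^{(k-1)}$. Over $\mathring S^{(k)}$, the map $\cL\to\cM_k$ is injective. Extensions of $\cM_k$ by $\cV^{(k-1)}$ equipped with a lift of this map are parametrized by the homotopy fiber of
\[
\RHom(\cM_k,\cV^{(k-1)})[1]\to\RHom(\cL,\cV^{(k-1)})[1],
\]
which is the vector bundle $\operatorname{Ext}^1(\cM_k/\cL,\cV^{(k-1)})$. The other steps of the flag are unconstrained. So over $\mathring S^{(k)}$ the map $\pi_k$ is a tower of vector bundle stacks.

By (G1), $\pi_{k!}$ gives a morphism of long exact sequences with coefficients in $\chi$:
\[
\begin{tikzcd}[column sep=small]
\cdots\ar[r]&H^*_c(Q^{(k)}\setminus Q^{(k-1)})\ar[r]\ar[d,"\cong"]&H^*_c(Q^{(k)})\ar[r]\ar[d,"\pi_{k!}"]&H^*_c(Q^{(k-1)})\ar[r]\ar[d]&\cdots\\
\cdots\ar[r]&H^*_c(\mathring S^{(k)})\ar[r]&H^*_c(S^{(k)})\ar[r,"z^*"]&H^*_c(\cP)\ar[r]&\cdots
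\end{tikzcd}
\]
The left vertical arrow is an isomorphism by (G2). The right one is $\tau_!\pi_{k-1\,!}$, or zero if $k=1$. The lower row is short exact by Proposition~\ref{pr:rankone}(a). Hence the first map of the upper row is injective in all degrees, and that row is short exact too. The two rows have the same kernel, so
\[
H^*_c(Q^{(k)})=H^*_c(Q^{(k-1)})\times_{H^*_c(\cP)}H^*_c(S^{(k)}).
\]
The statement follows by induction on $k$.
\end{proof}

\section{Algebra of correspondences}\label{sec:corr}

In this section we recall the modification operators and commute them past $\Phi_k$ and $t_k$.

\subsection{The modification correspondence}
For any $\cW$, restricting $s$ to $\cL(-c)$ defines
\[
\iota\colon C\times\mathbb S(\cW)_d\to C\times\mathbb S(\cW)_{d+1},\qquad(c,\cL,s)\mapsto(c,\cL(-c),s).
\]
On the target there is an exact triangle
\begin{equation}\label{eq:triangle}
R\Gamma(C,\cW\otimes\cL^{-1}(-c))\to R\Gamma(C,\cW\otimes\cL^{-1})\to(\cW\otimes\cL^{-1})|_c .
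\end{equation}
It exhibits $\iota$ as the derived zero locus of the section $s(c)$ of $\cW\otimes\cL^{-1}$. This applies to $Q^{(k)}$, to $S^{(k)}$, and to $\cP=\mathbb S(0)$. Since $\iota^*(\Ql\boxtimes\chi)=\psi\boxtimes\chi$, on the cohomology of each of these stacks we get operators
\[
e\of\alpha w=\int_C\iota_!(\alpha\otimes w),\qquad f\of\beta w=-\int_C\iota^*(\beta\otimes w),\qquad\alpha\in H^*(C,\psi),\ \beta\in H^*(C,\psi^{-1}).
\]

\begin{definition}
The algebra $\cA_\chi\subset\operatorname{End}\hat H^*_c(Q,\chi)$ is generated by all $e\of\alpha$ and $f\of\beta$, the classes $\eta,\theta_i,\theta_i^\vee$, and the degree operator $d$ (equivalently, $\delta$).
\end{definition}

Let $\nu_l=c_1(\cM_l\otimes\cL^{-1})\in H^2(C\times\cP)$. We write $\nu_{>k}=\prod_{l>k}\nu_l$, and similarly for other ranges of indices.

\begin{lemma}\label{lem:excess}
On the cohomology of $C\times Q$ we have
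\begin{align}
\Phi_k\,\iota_!&=\nu_{>k}\,\iota_!\,\Phi_k,&\Phi_k\,\iota^*&=\iota^*\,\nu_{<k}\,\Phi_k,\label{eq:Phi}\\
t_k\,\iota_!&=\nu_{>k}\,\iota_!\,t_k,&t_k\,\iota^*&=\iota^*\,\nu_{\le k}\,t_k.\label{eq:t}
\end{align}
\end{lemma}

\begin{proof}
Both $\Phi_k$ and $t_k$ begin with restriction to $Q^{(k)}$, which commutes with $\iota^*$. On $C\times Q^{(k)}$ the section $s(c)$ lies in the subbundle $\cV^{(k)}\otimes\cL^{-1}$. The Thom class of a bundle restricts to the Thom class of a subbundle times the Euler class of the quotient. By (G3), restriction therefore carries $\iota_!$ to $\nu_{>k}\iota_!$.

Next comes $\pi_!$ for the map $\pi\colon C\times Q^{(k)}\to C\times T$ that records $s$ modulo $\cV^{(j)}$. Here $(T,j)$ is $(S^{(k)},k-1)$ or $(\cP,k)$. Since $\pi\iota=\iota\pi$, the map $\pi_!$ commutes with $\iota_!$. To treat $\iota^*$, impose the equation $s(c)=0$ in two steps:
\[
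\iota\colon\;C\times Q^{(k)}\xrightarrow{\,i_1\,}Z\xrightarrow{\,i_2\,}C\times Q^{(k)} .
\]
The map $i_2$ is the derived zero locus of $s(c)$ modulo $\cV^{(j)}$, and $i_1$ is that of the remaining section of $\cV^{(j)}\otimes\cL^{-1}$. Thus $i_2$ is the derived base change of $\iota\colon C\times T\to C\times T$ along $\pi$. The other projection $\pi'\colon Z\to C\times T$ satisfies $\pi'i_1=\pi$. By (G1) and (G3),
\[
\pi_!\,\iota^*=\pi'_!\,i_{1!}\,i_1^*\,i_2^*=\pi'_!\,i_2^*\,\nu_{\le j}=\iota^*\,\nu_{\le j}\,\pi_! .\qedhere
\]
\end{proof}

\subsection{Correspondences on the Picard stack}
On $C\times\cP$ the map $\iota$ is an automorphism, so $\iota_!=(\iota^*)^{-1}$. It adds the class of the diagonal of $C\times C$ to $c_1(\cL^{-1})$. Hence $\iota^*$ acts on $H^*(C)\otimes\Lambda$ by the $H^*(C)$-linear substitution
\[
h\colon\quad\eta\mapsto\eta+\bp,\qquad\theta_i\mapsto\theta_i+\gamma_i,\qquad\theta_i^\vee\mapsto\theta_i^\vee+\gamma_i^\vee ,
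\]
which extends to $H^*(C)\otimes K$. Let $\partial_i,\partial_i^\vee$ be the left derivatives in $\theta_i,\theta_i^\vee$. Taylor's formula reads
\[
h^{\pm1}=1\pm\sum_i(\gamma_i\partial_i+\gamma_i^\vee\partial_i^\vee)+\bp\Bigl(\pm\partial_\eta+\sum_i\partial_i^\vee\partial_i\Bigr).
\]
The functional $\int_J\operatorname{Res}_{\eta=0}$ kills all derivatives, so $h$ preserves the pairing behind \eqref{eq:HcP}. Therefore $\iota^*$ and $\iota_!$ act by $h$ and $h^{-1}$ on the compactly supported cohomology $H^*(C)\otimes K/\Lambda$ as well. For $\alpha=\bp,\gamma_i,\gamma_i^\vee,1$, the operator $u\mapsto\int_C\alpha\,h^{\pm1}u$ on $K$ is respectively
\begin{equation}\label{eq:list}
1,\qquad\pm\partial_i^\vee,\qquad\mp\partial_i,\qquad\pm\partial_\eta+\sum_i\partial_i^\vee\partial_i .
\end{equation}
Finally, take Euler classes in \eqref{eq:triangle} for $\cW=\cM_l$. By \eqref{eq:euler}, over $C\times\cP_{d+1}$ we obtain
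\begin{equation}\label{eq:shift}
\varepsilon_{l,d+1}=\nu_l\cdot h^{-1}(\varepsilon_{l,d}).
\end{equation}

\section{The symplectic dual variety}\label{sec:X}

In this section we recall the right-hand sides of the two theorems and compute them.

\subsection{The resolution and its bundles}
Put $x_k=\eta^k/y$ for $0\le k\le r$, and $y_k=x_{k-1}^{-1}$. Then $x_ky_k=\eta$, $x_r=x$ and $y_1=y$. The surface $X^\vee$ is the union of the planes $U_k=\Spec\Ql[x_k,y_k]$, $1\le k\le r$, with origins $p_k$. Its Poisson bracket is $\{x_k,y_k\}=1$, and the weights are $\wt\eta=q$ and $\wt y=(q^{1/2}a)^r$. The open sets $W_k=\Spec\Ql[\eta,x_k^{\pm1}]$, $0\le k\le r$, satisfy
\[
U_k\setminus\{p_k\}=W_{k-1}\cup W_k,\qquad U_k\cap U_{k+1}=W_k,\qquad X^\vee\setminus L=W_0 .
\]
Non-adjacent charts meet in the torus $X^\circ=\{\eta\ne0\}$.

Let $b_k=\sum_{l\le k}(m_l+1-g)$. We realize $\OM$ as the fractional ideal generated on $U_k$ by
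\[
s_k=\eta^{b_k}x_k^{-(m_k+1-g)}=\eta^{b_{k-1}}x_{k-1}^{-(m_k+1-g)} .
\]
On $W_k$ it is generated by $\eta^{b_k}$. We give its rational section $1$ the weight $q^{N/2}(q^{1/2}a)^{-b_r}$. Since $s_{k+1}=x_k^{m_k-m_{k+1}}s_k$, this bundle has degree $m_k-m_{k+1}$ on the $k$-th exceptional curve. Also $\wt s_1=q^{N/2}(q^{1/2}a)^{-\sum_l(m_l-m_1)}$. These two properties are the definition of $\OM$ in \cite[\S6.2]{Ch}. Following \cite[\S6.1]{Ch}, set
\[
\Ovir=q^{(g+1)/2}(\det H_A)^{-1}\otimes\textstyle\bigwedge\bigl(q^{-1}\Omega_{X^\vee}\otimes H_A\bigr),\qquad\cF=\Ovir\otimes\OM .
\]

For a function $\varphi$, write $\xi_\varphi=-\{\varphi,\cdot\}$ and $\dd_i\varphi=\dd\varphi\otimes\gamma_i$. Let $I_i(\xi)$ be contraction with a vector field $\xi$ in the $i$-th copy of $\Omega_{X^\vee}$. Define operators on $\Ovir$ by
\[
\varphi\of\bp=\varphi,\qquad\varphi\of{\gamma_i}=\dd_i\varphi\wedge,\qquad\varphi\of{\gamma_i^\vee}=-I_i(\xi_\varphi),\qquad\varphi\of1=\Lie_{\xi_\varphi}.
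\]
For $\psi=1$, the generator $\eta$ of $\cA_\chi$ acts on $\cF$ by multiplication, and the others act by
\[
e\of\alpha=x\of\alpha,\qquad f\of\alpha=-y\of\alpha,\qquad\theta_i=\eta\of{\gamma_i},\qquad\theta_i^\vee=\eta\of{\gamma_i^\vee},\qquad d=\eta\of1 .
\]
The Lie derivatives along $\xi_x$, $\xi_y$ and $\xi_\eta$ are extended to $\cF$ by requiring them to kill $s_r$, $s_1$ and $1$ respectively. This is the action of \cite[Appendix B]{Ch}, read in the chart $U_r$ for $e$ and in the chart $U_1$ for $f$. These formulas define differential operators over $X^\circ$; their regularity on $X^\vee$ is checked below.

\subsection{Lattices of sections}
Put $\cK=\Gamma(X^\circ,\cF)$ and $\Lambda_k=\Gamma(W_k,\cF)\subset\cK$. Sections of a vector bundle extend over $p_k$, so $\Gamma(U_k,\cF)=\Lambda_{k-1}\cap\Lambda_k$. Consider the sections
\[
v_{k,d}=\eta^{b_k}x_k^d\;\dd_1\log x_k\wedge\dots\wedge\dd_g\log x_k\in\Lambda_k .
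\]
Since $b_k+kd=\delta_1+\dots+\delta_k$, their weights are
\begin{equation}\label{eq:wt}
\wt v_{k,d}=q^{(N+1-g)/2+\delta_1+\dots+\delta_k}(q^{1/2}a)^{-\delta}.
\end{equation}

\begin{proposition}\label{pr:lattice}
The operators $\eta,\theta_i,\theta_i^\vee$ make $\Lambda_k$ a free $\Lambda$-module with basis $(v_{k,d})_{d\in\mathbb Z}$. The degree operator acts on $Kv_{k,d}$ by $d$, and
\begin{equation}\label{eq:trans}
v_{k,d}=\varepsilon_{k,d}\,v_{k-1,d}.
\end{equation}
For $u\in K$ and $0\le k\le r$, with the classes $\nu_l$ taken in degree $d+1$,
\begin{equation}\label{eq:ef}
e\of\alpha(u\,v_{k,d})=\Bigl(\int_C\alpha\,\nu_{>k}\,h^{-1}u\Bigr)v_{k,d+1},\qquad
f\of\alpha(u\,v_{k,d+1})=-\Bigl(\int_C\alpha\,h(\nu_{\le k}u)\Bigr)v_{k,d}.
\end{equation}
\end{proposition}

\begin{proof}
Use the coordinates $\eta$ and $t=x_k$ on $W_k$. Then $\{t,\eta\}=t$, so $\xi_\eta=t\partial_t$ and $\xi_{t^{\mp1}}=\pm t^{\mp1}\partial_\eta$. The exterior algebra is freely generated by the $\dd_i\eta$ and the $\omega_i=\dd_i\log t$. The operator $\theta_i$ multiplies by $\dd_i\eta$, while $\theta_i^\vee=-\partial/\partial\omega_i$. This gives the claims on freeness and on the degree. Passing from $x_k$ to $x_{k+1}=\eta x_k$ replaces $\omega_1\wedge\dots\wedge\omega_g$ by
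\[
\bigwedge_i\Bigl(\omega_i+\frac{\dd_i\eta}{\eta}\Bigr)=\prod_i\Bigl(1-\frac{\theta_i\theta_i^\vee}{\eta}\Bigr)\,\omega_1\wedge\dots\wedge\omega_g=\exp(-\Theta/\eta)\,\omega_1\wedge\dots\wedge\omega_g ,
\]
and multiplies $\eta^{b_k}x_k^d$ by $\eta^{\delta_{k+1}}$. This proves \eqref{eq:trans}.

Trivialize $\OM$ on $W_k$ by $\eta^{b_k}$. The operators $\omega_i\wedge$, $I_i(\partial_\eta)$ and $\Lie_{\partial_\eta}$ kill $v_{k,d}$. Their supercommutators with $\eta,\theta_j,\theta_j^\vee$ show that they act on the coefficient $u$ of $uv_{k,d}$ as $-\partial_i^\vee$, $\partial_i$ and $\partial_\eta$. We also have
\[
\Lie_{\varphi\partial_\eta}=\varphi\Lie_{\partial_\eta}+\sum_i\dd_i\varphi\wedge I_i(\partial_\eta).
\]
Hence, for $\alpha=\bp,\gamma_i,\gamma_i^\vee,1$, the operator $t^{\mp1}\of\alpha$ is $t^{\mp1}$ times the corresponding entry of \eqref{eq:list}. Now $x=x_r$ and $y=x_0^{-1}$. Our trivializations for $k=r$ and $k=0$ differ from $s_r$ and $s_1$ by powers of $x$ and $y$, which $\xi_x$ and $\xi_y$ respectively kill. This proves the formula for $e$ when $k=r$ and the formula for $f$ when $k=0$.

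For general $k$, apply these two cases to
\[
v_{k,d}=\prod_{l>k}\varepsilon_{l,d}^{-1}\cdot v_{r,d},\qquad v_{k,d+1}=\prod_{l\le k}\varepsilon_{l,d+1}\cdot v_{0,d+1}.
\]
The formulas acquire the factors $\prod_{l>k}\varepsilon_{l,d+1}/h^{-1}(\varepsilon_{l,d})$ and $\prod_{l\le k}h(\varepsilon_{l,d+1})/\varepsilon_{l,d}$. By \eqref{eq:shift}, these are $\nu_{>k}$ and $h(\nu_{\le k})$.
\end{proof}

In particular, all the operators preserve each $\Lambda_k$, and so are regular on $X^\vee$.

\subsection{Local cohomology of $X^\vee$}

\begin{proposition}\label{pr:cech}
The groups $H^i_L(X^\vee,\cF)$ vanish for $i\ne1$. Restriction to $W_1,\dots,W_r$ identifies $H^1_L(X^\vee,\cF)$ with
\[
M=\Bigl\{(u_k)\in\bigoplus_{k=1}^r\cK/\Lambda_k\;:\;u_k\equiv u_{k-1}\bmod(\Lambda_{k-1}+\Lambda_k)\text{ for }1\le k\le r\Bigr\},\qquad u_0=0 .
\]
\end{proposition}

\begin{proof}
Since $\cF$ is locally free and $L=\{y=0\}$, we have $H^i_L(X^\vee,\cF)=H^{i-1}(X^\vee,\cH)$ for $\cH=\cF[y^{-1}]/\cF$. The sheaf $\cH$ vanishes on $X^\circ$, so its \v Cech complex for the affine cover $(U_k)$ is
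\[
\frac{\Lambda_0}{\Lambda_0\cap\Lambda_1}\oplus\bigoplus_{k=2}^r\frac{\cK}{\Lambda_{k-1}\cap\Lambda_k}\longrightarrow\bigoplus_{k=1}^{r-1}\frac{\cK}{\Lambda_k}.
\]
The differential is surjective, because each $\cH(U_{k+1})\to\cH(W_k)$ is. An element of $\cK/(\Lambda_{k-1}\cap\Lambda_k)$ is the same as a pair in $\cK/\Lambda_{k-1}\oplus\cK/\Lambda_k$ whose entries agree modulo $\Lambda_{k-1}+\Lambda_k$. Hence the kernel is $M$.
\end{proof}

\subsection{The fixed locus}\label{sub:fixed}
Suppose that $\psi\ne1$. The group $\pi_1^g$ scales $x_k$ by $\psi$ and $y_k$ by $\psi^{-1}$, so its fixed locus consists of the reduced points $p_1,\dots,p_r\in L$. The right-hand side of Theorem~\ref{thm:nontriv} is thus the sum of the fibers $F_k$ of $\Ovirchi\otimes\OM$ at these points. By definition \cite[\S6.1]{Ch}, $F_k$ is the exterior algebra of $q^{-1}\dd x_k\otimes H^1(C,\psi)$, twisted by $(q^{-1/2}\wt y_k)^{g-1}\wt s_k$. This twist equals $\wt v_{k-1,-m_k}$, and $q^{-1}\wt x_k=\wt x_{k-1}$. Therefore
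\begin{equation}\label{eq:Fk}
F_k=\bigoplus_j\textstyle\bigwedge^jH^1(C,\psi)\otimes\wt v_{k-1,\,j-m_k}.
\end{equation}
The $j$-th summand has degree $d=j-m_k$. The odd generators of $\cA_\chi$ act by Clifford multiplication through the values of $\dd x$, $\dd y$ and $\dd\eta$ at $p_k$. Explicitly:
\begin{itemize}
\item $\eta,\theta_i,\theta_i^\vee$ act by zero;
\item $e\of\alpha$ acts by $\alpha\wedge$ on $F_r$, and by zero on the other $F_k$;
\item $f\of\beta$ acts on $F_1$ by contraction with $\alpha\mapsto\int_C\alpha\beta$, and by zero on the other $F_k$.
\end{itemize}

\section{Comparison of the cohomologies}\label{sec:comp}

In this section we combine Proposition~\ref{pr:glue} with the descriptions of Section~\ref{sec:X}. In each case we construct a bijection that intertwines the generators of $\cA_\chi$.

\subsection{The trivial-character case}

\begin{proof}[Proof of Theorem~\ref{thm:triv}]
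The isomorphism is
\begin{equation}\label{eq:iso}
H^*_c(Q_d)\ni w\longmapsto\bigl(t_k(w)\,v_{k,d}\bigr)_{k=1}^r\in\bigoplus_{k=1}^r\cK/\Lambda_k .
\end{equation}
Indeed, send $w_k\in H^*_c(S^{(k)}_d)$ to $\bigl((z^*w_k)v_{k-1,d},\,(\tau_!w_k)v_{k,d}\bigr)$. By Proposition~\ref{pr:rankone}(b) and \eqref{eq:trans}, this identifies $H^*_c(S^{(k)})$ with the diagonal image of $\cK$ in $\cK/\Lambda_{k-1}\oplus\cK/\Lambda_k$. That image consists of the pairs whose entries agree modulo $\Lambda_{k-1}+\Lambda_k$. Proposition~\ref{pr:glue} now says that \eqref{eq:iso} is a bijection onto $M$, which is $H^*_L(X^\vee,\cF)$ by Proposition~\ref{pr:cech}.

The map \eqref{eq:iso} is $\Lambda$-linear and preserves $d$. It commutes with $e\of\alpha$ and $f\of\alpha$, because \eqref{eq:t} and \eqref{eq:ef} give the same formulas on the $k$-th component.

The morphism $Q^{(k)}_d\to\cP_d$ has virtual dimension $N+\delta_1+\dots+\delta_k$, so $t_k$ carries the twist $q^{N+\delta_1+\dots+\delta_k}$. Its product with the centering factor in \eqref{eq:center} is $\wt v_{k,d}$, by \eqref{eq:wt}. Hence \eqref{eq:iso} preserves weights. Replacing constant coefficients by a geometrically constant $\chi$ only multiplies Frobenius by a scalar.
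\end{proof}

\subsection{The nontrivial-character case}

\begin{proof}[Proof of Theorem~\ref{thm:nontriv}]
By \eqref{eq:vanish} and Proposition~\ref{pr:glue}, the maps $\Phi_k$ give an isomorphism
\[
H^*_c(Q_d,\chi)\cong\bigoplus_{k=1}^rH^*_c(S^{(k)}_d,\chi)=\bigoplus_{k=1}^rH^*(\Sym^{d+m_k}C,\chi).
\]
Fix $k$ and trivialize the stalk of $\chi$ at $\cL=\cM_k$. The sum map $\Sigma\colon C^j\to\Sym^jC$ pulls $\chi$ back to $\psi^{\boxtimes j}$, and $H^*(C,\psi)$ is concentrated in degree one. The K\"unneth formula thus gives an isomorphism
\[
\textstyle\bigwedge^jH^1(C,\psi)\to H^*(\Sym^jC,\chi),\qquad\alpha_1\wedge\dots\wedge\alpha_j\mapsto\Sigma_!(\alpha_1\otimes\dots\otimes\alpha_j).
\]
The morphism $\pi_k$ has virtual dimension $N+\delta_1+\dots+\delta_{k-1}$. So, after centering, the $k$-th summand has the twist $\wt v_{k-1,d}$, in agreement with \eqref{eq:Fk}. We obtain a torus-equivariant bijection $\hat H^*_c(Q,\chi)\cong\bigoplus_kF_k$, which preserves $d$.

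Each of the spaces $H^*_c(S^{(k)}_d,\chi)$ and $H^*(C,\psi^{\pm1})\otimes H^*_c(S^{(k)}_d,\chi)$ lies in a single cohomological degree. They are therefore killed by all classes of positive degree. Since $\Phi_k$ is $\Lambda$-linear, $\eta,\theta_i,\theta_i^\vee$ act by zero. By \eqref{eq:Phi} and the projection formula $\nu_{>k}\,\iota_!(w)=\iota_!(\iota^*\nu_{>k}\cdot w)$, we also get $\Phi_ke\of\alpha=0$ for $k<r$ and $\Phi_kf\of\beta=0$ for $k>1$. The same formulas \eqref{eq:Phi} show that $\Phi_r$ commutes with $e\of\alpha$ and that $\Phi_1$ commutes with $f\of\beta$.

It remains to compute these two operators on symmetric powers. The operator $e\of\alpha$ pushes $\alpha\otimes w$ forward along $C\times\Sym^jC\to\Sym^{j+1}C$, so it is $\alpha\wedge$. Under the injective map $\Sigma^*$, the class $\alpha_1\wedge\dots\wedge\alpha_j$ becomes the signed sum of all permutations of $\alpha_1\otimes\dots\otimes\alpha_j$. On such tensors, $f\of\beta$ applies $\alpha\mapsto-\int_C\beta\alpha=\int_C\alpha\beta$ to the first factor. This is the contraction of Subsection~\ref{sub:fixed}.
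\end{proof}

\begin{remark}\label{rem:exception}
We have shown that $\eta$ acts by zero whenever $\psi\neq1$, contrary to \cite[\S7.4 and Appendix C]{Ch}. The smallest case in question is $r=2$, $g=2$, $\cM_1=\cM_2=\cO_C$. Consider the fiber of $Q$ over the point of $J$ where $\cL^{-1}$ is the canonical bundle. Before dividing by the unipotent automorphisms of the flag, it is
\[
Z=\{(\xi,[u_1:u_2:v_1:v_2])\in\mathbb A^2\times\mathbb P^3:\ \xi_1v_1+\xi_2v_2=0\},
\]
where $\xi\in H^1(\cO_C)$ is the extension class. In \cite{Ch}, the nonvanishing of $\eta$ is deduced from the formula $\eta\cap[Z]=[\{v_1=v_2=0\}]$ in the Borel--Moore homology of $Z$. However, intersecting with $v_1=0$ gives
\[
\eta\cap[Z]=[\{v_1=v_2=0\}]+[\{v_1=\xi_2=0\}].
\]
The second term is nonzero, since it restricts to the class of a fiber of the vector bundle $Z\setminus\{v_1=v_2=0\}\to\mathbb P^1$. The sum of the two terms is the virtual class of $Z$ as a fiber over $J$, the excess bundle being $\cO(1)$. Its image in the twisted homology of $Q$ is a Gysin pullback of the class of a point in $H_0(J,\chi^{-1})=0$, and so vanishes.
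\end{remark}

\end{document}
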